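\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cin}{c^{\mathrm{in}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\begin{document}

\title{On nonlinear reaction-subdiffusion equations in a fixed random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reaction-subdiffusion equations are well established for first-order
reactions, while their nonlinear versions rest on mean-field closures. We
derive closed equations for a class of mass-action networks that contains all
bimolecular networks and reactions of any order. The starting point is the
stochastic motion and reaction of molecules in a fixed lattice of traps in
$d\ge3$ dimensions, with power-law sizes and any finite internal structure.
The error is bounded by a negative power of the system size. For
$A\rightarrow B$ the equations reduce to those of Sokolov, Schmidt and
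Sagu\'es, and the medium enters only through the anomalous exponent and the
generalized diffusion coefficient. We prove that this property ends exactly at
first order: for every nonlinear rate law, media with identical subdiffusion
give different macroscopic concentrations.
\end{abstract}

\maketitle

Chemical change in a flowing or porous system is usually predicted from two
separate measurements. A stirred vessel gives the rate law $dc/dt=f(c)$ for
the vector $c$ of concentrations, and an inert tracer gives the diffusivity
$K$. For slow reactions under normal diffusion one combines them into
\begin{equation}
\partial_t c=K\Delta c+f(c),
\label{RD}
\end{equation}
and no further knowledge of the medium is needed.

Trapping changes this. When waiting times have a density
$\psi(t)\propto t^{-1-\alpha}$ with $0<\alpha<1$, a tracer performs a
continuous-time random walk (CTRW) and spreads subdiffusively, with a
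generalized diffusion coefficient $K_\alpha$. Sokolov, Schmidt and Sagu\'es
\cite{SSS} considered molecules that go on reacting while trapped, as in
stagnant ground water. For the conversion $A\rightarrow B$ they showed that
the reaction rate enters the transport operator. Their result was extended to
all linear rate laws $f(c)=Rc$ \cite{HLW,LHW,Lawley}, where it reads
\begin{equation}
\partial_t c=K_\alpha\,e^{tR}\,{}_0D_t^{1-\alpha}\left[e^{-tR}\Delta c\right]+Rc
\label{linear}
\end{equation}
with ${}_0D_t^{1-\alpha}$ the Riemann-Liouville derivative, and later to
species-dependent mobilities \cite{AL}. The two separate measurements still
suffice here. The short proof in Ref.~\cite{Lawley} uses the independence of a
molecule's position and chemical state, which is lost for nonlinear reactions.

For nonlinear kinetics, a note in Ref.~\cite{SSS} and many other works
\cite{VR,YH,FS,Fedotov,ADH} draw each waiting time afresh and let a molecule
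react with the mean local concentration. In a real porous medium the traps are
fixed, and only molecules in the same trap can react. Rigorous subdiffusive
limits are known for renewal equations \cite{Berry,PT} and, in Bouchaud's model
of fixed traps \cite{Bouchaud}, for one walker \cite{BAC} and for an exclusion
process \cite{CFS}. These results contain no reactions. Coagulation and
annihilation among fixed traps were treated by a mean-field theory
\cite{SYRL}. Hydrologists use multirate models, in which immobile zones
exchange mass with a mobile one and may have their own chemistry
\cite{HG,Dentz}. They have compared the reactivity of differently connected
zones numerically, and have shown that zones with the same tracer response have
the same concentration variance \cite{Dreuzy,Babey}. That residence times alone
do not fix the yield of a nonlinear reaction is a classical lesson of reactor
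theory \cite{Mix}. We know of no derivation of a nonlinear
reaction-subdiffusion equation from reacting molecules in a fixed medium.

Below we give such a derivation. It leads to a system of multirate type,
Eqs.~(\ref{trap}) and (\ref{field}), with the error bound (\ref{main}). For
first-order reactions the system reduces to Eq.~(\ref{linear}), whatever the
internal structure of the traps. For \textit{every} nonlinear rate law we prove
that this structure affects the macroscopic solution, even when $\alpha$ and
$K_\alpha$ are held fixed.

Let us first specify the medium. Take the periodic lattice
$(\mathbb{Z}/N\mathbb{Z})^d$ with $d\ge3$, and put $\varepsilon=1/N$. Each site
$y$ carries a trap made of well-stirred pools $j=0,\dots,J$. Pools $j$ and $l$
are joined by a conductance $g_{jl}=g_{lj}\ge0$, and the resulting graph is
connected. The pool $p=(y,j)$ has volume $\Omega_p=\mu_jV_y$. The numbers
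$\mu_j>0$ and $g_{jl}$ are the same for all traps, and we call them the
\textit{shape}. The sizes $V_y$ are independent and fixed in time, with
$\PP(V_y>z)=z^{-\alpha}$ for $z\ge1$. The pools $j=0$ of neighboring sites are
joined by unit conductances. A molecule of any species jumps from $p$ to $p'$
at the rate $g_{pp'}/\Omega_p$. For $J=0$ this is Bouchaud's model, and a chain
of pools gives a comb.

From now on time is measured in units of $T=N^{2/\alpha}$, the time needed to
cross the sample. We put $v_y=V_y/T$ and $v_p=\mu_jv_y$. The law of $v_y$ is
then $\varepsilon^2\nu(dv)$ restricted to $v\ge1/T$, where
\begin{equation}
\nu(dv)=\alpha v^{-1-\alpha}dv .
\end{equation}

The chemistry is a finite list of reactions $a\rightarrow a'$, where the
vectors $a$ and $a'$ count reactants and products. Let $n_{p,i}$ be the number
of molecules of species $i$ in pool $p$, and $c_p=n_p/\Omega_p$. In the new
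time units a reaction occurs in $p$ at the rate
$\kappa_{aa'}\Omega_p\prod_i (n_{p,i})_{a_i}\Omega_p^{-a_i}$, where
$(n)_k=n(n-1)\cdots(n-k+1)$. The constants $\kappa_{aa'}$ do not depend on $N$,
so reaction and transport act on the same time scale. The rate law is
$f(c)=\sum\kappa_{aa'}(a'-a)\prod_ic_i^{a_i}$. We assume that \textit{a
reaction with two or more reactant molecules does not increase the number of
molecules}. This allows sources, dissociation, $A+B\rightarrow C$,
$A+B\rightarrow2B$, $2A+B\rightarrow3A$, and every network with at most two
molecules on each side of a reaction. Initially the $n_{p,i}$ are independent
Poisson variables with means $\Omega_p\cin_i(\varepsilon y)$, where $\cin\ge0$
is a smooth function on the unit torus.

The form of the macroscopic equations is suggested by a balance of fluxes.
Traps with $v$ of order one occupy a fraction of order $\varepsilon^2$ of the
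sites. Each should therefore act as an isolated point sink in a smooth ambient
concentration $u(x,t)$, $x=\varepsilon y$. Its conductance to the far field is
$\gamma=1/G(0)$, where $G$ is the Green function of the Laplacian
$\sum_{y'\sim y}(\phi_{y'}-\phi_y)$ on $\mathbb{Z}^d$. Let $C_j(x,v,t)$ be the
concentration in pool $j$ of a trap of size $v$, and let $q$ be the flux into
the trap. The balance conditions are
\begin{gather}
v\mu_j\left[\partial_tC_j-f(C_j)\right]=\sum_lg_{jl}(C_l-C_j)+\delta_{j0}\,q,
\qquad q=\gamma(u-C_0),
\label{trap}\\
\Delta u=\int_0^\infty q\,\nu(dv),\qquad C_j(x,v,0)=\cin(x).
\label{field}
\end{gather}
Effective terms produced by dilute sinks are familiar in homogenization
\cite{CM,Diaz}.

Our main result is that these equations are the exact limit of the molecular
model. Put
\begin{equation}
\delta_N=\theta_N+N^{-2(1-\alpha)/\alpha},\qquad
\theta_N=\begin{cases}N^{-1},&d=3,\\ N^{-2}\ln N,&d=4,\\ N^{-2},&d\ge5.\end{cases}
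\end{equation}
\textit{Equations (\ref{trap}), (\ref{field}) have a unique solution that is
bounded on bounded time intervals. For each $t_0$ there is a set $\mathcal G$
of media, whose complement has probability $\lesssim\delta_N$, such that}
\begin{equation}
\EE\Big[1_{\mathcal G}\,N^{2-d}\int_0^{t_0}\sum_{p=(y,j)}v_p
\left|c_p(t)-C_j(\varepsilon y,v_y,t)\right|^2dt\Big]\lesssim\delta_N .
\label{main}
\end{equation}
The expectation is over the medium and the molecules. The sign $\lesssim$ hides
constants that depend only on $d$, $\alpha$, the shape, the network, $\cin$ and
$t_0$. Since $N^{2-d}\sum_y$ is the empirical version of
$\int dx\int\nu(dv)$, Eq.~(\ref{main}) determines the mean concentration in the
traps of any given range of positions and sizes. We shall see that
$C_j\rightarrow u$ as $v\rightarrow0$, so $u$ is the concentration measured in
the small traps.

We begin by solving the equations without reactions. For vectors indexed by $j$
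write $\langle\phi,\phi'\rangle=\sum_j\mu_j\phi_j\phi_j'$ and
$\one=(1,\dots,1)$, and define
\begin{equation}
(H\phi)_j=\mu_j^{-1}\Big[\sum_lg_{jl}(\phi_j-\phi_l)+\delta_{j0}\gamma\phi_0\Big].
\end{equation}
The matrix $H$ is symmetric and positive definite for this scalar product, and
$e^{-tH}$ has positive entries for $t>0$. Equation (\ref{trap}) becomes
\begin{equation}
\partial_tC=-v^{-1}H(C-u\one)+f(C),\qquad
q=v\langle\one,\partial_tC-f(C)\rangle .
\label{vector}
\end{equation}
The vector $b(t)=e^{-tH}H\one$ is nonnegative and decays exponentially. Its
Laplace transform is $h(s)=H(s+H)^{-1}\one$. Expanding $\one$ in eigenvectors
of $H$ and changing variables, we get for any function $\Psi\ge0$
\begin{equation}
\int v\,\langle\one,\Psi(H/v)\one\rangle\,\nu(dv)
=\frac{\sin\pi\alpha}{\pi K_\alpha}\int_0^\infty\lambda^{\alpha-2}\Psi(\lambda)\,d\lambda,
\qquad
\frac1{K_\alpha}=\frac{\pi\alpha}{\sin\pi\alpha}\langle\one,H^{1-\alpha}\one\rangle ,
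\label{average}
\end{equation}
where the second formula defines $K_\alpha$. In particular
$\int v\langle\one,h(vs)\rangle\nu(dv)=s^{\alpha-1}/K_\alpha$. Multiplying all
$\mu_j$ by a common factor, we can tune any shape to any value of $K_\alpha$.

Take $f=0$ and bounded initial values $\phi(x,v)$, which may depend on $j$. In
the Laplace domain the equations are
\begin{equation}
s\tilde C-\phi=-v^{-1}H(\tilde C-\tilde u\one),\qquad
\Delta\tilde u=\int v\langle\one,s\tilde C-\phi\rangle\,\nu(dv).
\label{resolvent}
\end{equation}
Their unique bounded solution is given by
\begin{equation}
\tilde C=v(vs+H)^{-1}\phi+h(vs)\tilde u,\qquad
(s^\alpha-K_\alpha\Delta)\tilde u=K_\alpha\int v\langle h(vs),\phi\rangle\,\nu(dv).
\label{laplace}
\end{equation}
The operator $(s^\alpha-K_\alpha\Delta)^{-1}$ is the transform of
$\mathcal K(t)=\int_0^\infty\ell_z(t)e^{zK_\alpha\Delta}dz$, where $\ell_z$ is
the one-sided stable density with transform $e^{-zs^\alpha}$. Thus
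$\mathcal K(t)$ is the convolution with a nonnegative kernel of mass
$t^{\alpha-1}/\Gamma(\alpha)$. In the time domain $u=U(t)\phi$ and
$C=S(t)\phi$, with
\begin{align}
U(t)\phi&=K_\alpha\int_0^t\mathcal K(t-t')\int\langle b(t'/v),\phi\rangle\,\nu(dv)\,dt',
\nonumber\\
S(t)\phi&=e^{-tH/v}\phi+\int_0^tv^{-1}b\big((t-t')/v\big)\,U(t')\phi\,dt' .
\label{US}
\end{align}
Both operators preserve positivity and constants, so they are contractions in
the supremum norm. They also commute with translations in $x$. Since $s$ and
$\phi$ enter Eq.~(\ref{resolvent}) only through $s\tilde C-\phi$, the resolvent
identity holds and $S(t)$ is a semigroup. For $\phi=\cin\one$, which we
abbreviate to $\cin$, Eq.~(\ref{laplace}) gives
$(s^\alpha-K_\alpha\Delta)\tilde u=s^{\alpha-1}\cin$. This is the usual
subdiffusion equation, and it implies
\begin{equation}
U(t)\cin=\cin+K_\alpha\int_0^t\mathcal K(t')\Delta\cin\,dt' .
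\label{free}
\end{equation}

With reactions, we understand Eqs.~(\ref{trap}), (\ref{field}) in the integral
form
\begin{equation}
C(t)=S(t)\cin+\int_0^tS(t-t')f(C(t'))\,dt',\qquad
u(t)=U(t)\cin+\int_0^tU(t-t')f(C(t'))\,dt' .
\label{duhamel}
\end{equation}
For an affine rate law $f(c)=Rc+f_0$ the solution is explicit, because $R$ acts
on the species and commutes with $S$ and $U$:
\begin{equation}
u(t)=e^{tR}U(t)\cin+\int_0^te^{t'R}f_0\,dt' ,
\label{affine}
\end{equation}
and likewise for $C$ with $S$ in place of $U$. Hence $u$ obeys
Eq.~(\ref{linear}) with $f_0$ added. For $A\rightarrow B$ at the rate $\kappa$
we find
\begin{align}
\partial_tA&=K_\alpha e^{-\kappa t}{}_0D_t^{1-\alpha}e^{\kappa t}\Delta A-\kappa A,
\nonumber\\
\partial_tB&=K_\alpha\,{}_0D_t^{1-\alpha}\Delta B+\kappa A
+K_\alpha\left[{}_0D_t^{1-\alpha}-e^{-\kappa t}{}_0D_t^{1-\alpha}e^{\kappa t}\right]\Delta A .
\end{align}
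These are the equations of Ref.~\cite{SSS}, and the shape appears in them only
through $K_\alpha$.

For a general network, multiply $f$ by a smooth, compactly supported cutoff
with values in $[0,1]$, and call the product $\hat f$. It is globally
Lipschitz, so Picard iteration solves Eq.~(\ref{duhamel}) with $\hat f$. Every
negative term of $f_i$ contains the factor $c_i$. Therefore
$\hat f_i(c)+\Lambda c_i\ge0$ for $c\ge0$ if $\Lambda$ is large. Iterating the
equivalent equation with $e^{-\Lambda t}S(t)$ and $\hat f+\Lambda c$ shows that
$C\ge0$. Our assumption on the network gives
$\sum_i\hat f_i(c)\le L(1+\sum_ic_i)$ for $c\ge0$, with $L$ independent of the
cutoff. Gronwall's inequality then bounds $C$ on $[0,t_0]$ independently of the
cutoff, and a wide enough cutoff has no effect. This proves existence, and
Gronwall's inequality also gives uniqueness. Differentiating
Eq.~(\ref{duhamel}) in $x$ shows, by induction on the order, that all
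$x$-derivatives of $C$ and $u$ are bounded on $[0,t_0]$.

We also need bounds on time derivatives. Equation (\ref{free}) gives
$|\partial_tU(t)\cin|\lesssim t^{\alpha-1}$. By Eq.~(\ref{US}),
\[
\partial_tS(t)\cin=\int_0^tv^{-1}b\big((t-t')/v\big)\,\partial_{t'}U(t')\cin\,dt' .
\]
Splitting the integral at $t/2$ shows that this is also
$\lesssim t^{\alpha-1}$, uniformly in $v$. Now
\[
\partial_tC=\partial_tS(t)\cin+S(t)f(\cin)+\int_0^tS(t-t')f'(C)\,\partial_{t'}C\,dt',
\]
and the same formula with $U$ holds for $\partial_tu$. Gronwall's inequality,
applied to the Picard iterates, yields
$|\partial_tC|+|\partial_tu|\lesssim t^{\alpha-1}$. Thus $C$ and $u$ differ
from $\cin$ by $O(t^\alpha)$, while Eq.~(\ref{vector}) gives
$C-u\one=-vH^{-1}[\partial_tC-f(C)]$. Together these estimates give
\begin{equation}
|q|\lesssim|C-u\one|\lesssim t^\alpha\min(1,v/t).
\label{qbound}
\end{equation}
Consequently
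\begin{equation}
\int(|q|+|q|^2)\,\nu(dv)\lesssim1,\qquad
\int_0^{1/T}|q|\,\nu(dv)\lesssim\rho(t):=\min\{1,(Tt)^{\alpha-1}\}.
\label{qint}
\end{equation}
In particular the integral in Eq.~(\ref{field}) converges absolutely. That
equation then holds pointwise, by Laplace inversion for the problem with
cutoff, whose bounds grow at most exponentially in time. Note that
$\int_0^{t_0}\rho^2dt\le\int_0^{t_0}\rho\,dt\lesssim T^{\alpha-1}\le\delta_N$.

We now return to the molecules and prove Eq.~(\ref{main}). The proof has three
parts: a bound on occupation numbers, a comparison of Eq.~(\ref{trap}) with the
actual medium, and an estimate of the resulting error. Put
\[
(\mathcal A\phi)_p=v_p^{-1}\sum_{p'}g_{pp'}(\phi_{p'}-\phi_p),\qquad
\|\phi\|^2=\sum_pv_p|\phi_p|^2 .
\]
The operator $\mathcal A$ generates the motion of one molecule. It is
self-adjoint and nonpositive for this norm, and its Dirichlet form
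$\mathcal E(\phi,\phi)$ is the sum of $g_{pp'}|\phi_p-\phi_{p'}|^2$ over edges.
The exact balance for the concentrations is
\begin{equation}
dc=[\mathcal Ac+F(c)]\,dt+dM ,
\label{exact}
\end{equation}
where $M$ is a martingale and $F$ is the rate law written with falling
factorials.

For the first part, fix the medium. We dominate the molecules by independent
walkers with generator $\mathcal A$. Their initial numbers are Poisson with
means $L\Omega_p$. Each walker produces $m_0$ new ones in its pool at the rate
$L$, and groups of $m_0$ walkers enter pool $p$ at the rate $L\Omega_p$. For
large enough constants $L$ and $m_0$, every molecule can be attached to its own
walker. The products of a reaction inherit the walkers of the reactants.
Additional products arise only in reactions of order zero or one, and they take
newborn walkers.

The number $\bar n_p(t)$ of walkers in $p$ is a sum over a Poisson set of
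families. Consider a family founded in $p'$ at time $t'$. Let $Z$ be its size
at time $t$, and let $Y\le Z$ be the number of its members in $p$. Branching is
independent of motion, so
\[
\EE Y^k\le\EE(Z^{k-1}Y)=\EE Z^k\;\big(e^{(t-t')\mathcal A}\big)_{p'p}.
\]
All moments of $Z$ are bounded for $t\le t_0$, and
$\sum_{p'}\Omega_{p'}(e^{t\mathcal A})_{p'p}=\Omega_p$. The $k$th cumulant of
$\bar n_p$ is the integral of $\EE Y^k$ over the families, and is therefore
$O(\Omega_p)$ for each $k$. Since $\Omega_p\ge\min_j\mu_j$, the central moment
of order $2k$ is $O(\Omega_p^k)$. Hence there is a constant $c_{\max}$ such
that, for each $k$ and uniformly in the medium,
\begin{equation}
\EE|c_p|^k=O(1),\qquad \PP(|c_p|>c_{\max})\lesssim\Omega_p^{-2}.
\label{moments}
\end{equation}
Choose the cutoff so that $\hat f=f$ for $|c|\le c_{\max}$ and on the range of
$C$. The difference $|F-f|$ is at most $\Omega_p^{-1}$ times a polynomial in
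$|c_p|$. The difference $|f-\hat f|$ is at most a polynomial times the
indicator of $|c_p|>c_{\max}$. By Eq.~(\ref{moments}) and the Cauchy-Schwarz
inequality, $\EE|F(c_p)-\hat f(c_p)|^2\lesssim1/\Omega_p$. As
$v_p/\Omega_p=1/T$, we obtain
\begin{equation}
\EE\|F(c)-\hat f(c)\|^2\lesssim N^d/T .
\label{massaction}
\end{equation}

For the second part, write $C_p=C_j(\varepsilon y,v_y,t)$,
$q_y=q(\varepsilon y,v_y,t)$ and $u_y=u(\varepsilon y,t)$, and let $\bar u$ be
the lattice average of $u_y$. We compare $C_p$ with the field that the fluxes
$q_y$ actually create, as in point-source approximations for random obstacles
\cite{FOT}. Let $\Delta_N$ be the lattice Laplacian on the periodic lattice,
without rescaling. Let $G_N$ be the convolution that inverts $-\Delta_N$ on
functions of zero mean and annihilates constants. The eigenvalues of
$-\Delta_N$ are $\sum_i4\sin^2(\pi k_i/N)\ge16|k|^2/N^2$ for $|k_i|\le N/2$.
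Hence
\begin{equation}
\|G_N\|_{\ell^2\rightarrow\ell^2}\lesssim N^2,\qquad
\varepsilon^2\sum_yG_N(y)^2\lesssim\theta_N,\qquad
|G_N(0)-G(0)|^2\lesssim\theta_N .
\label{green}
\end{equation}
The second bound follows from Parseval's identity. For the third, $G_N(0)$ is a
Riemann sum for the Fourier integral of $G(0)$, and the integrand has gradient
$O(|\xi|^{-3})$ at the wave vector $\xi$. The error is $O(N^{-1}\ln N)$ for
$d=3$ and $O(N^{-1})$ for $d\ge4$.

Introduce the weights $w_y=\min(v_y,1)$, for which
$\EE w_y\lesssim\varepsilon^2$. Let $\zeta_y$ be a function of $y$ and $v_y$
with $\EE|\zeta_y|^2\lesssim\varepsilon^2$, and put
\[
Z_y[\zeta]=\sum_{y'\ne y}G_N(y-y')(\zeta_{y'}-\EE\zeta_{y'}).
\]
This sum has independent terms and is independent of $v_y$. Therefore
\begin{equation}
\EE\sum_yw_y|Z_y[\zeta]|^2\lesssim N^{d-2}\theta_N .
\label{fluct}
\end{equation}
This applies to $\zeta=q$ by Eq.~(\ref{qint}). It also applies to the indicator
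$\chi_y$ of $v_y\ge1$, whose mean is $\varepsilon^2$. We define $\mathcal G$ by
\[
\tfrac12N^{d-2}\le\sum_y\chi_y\le2N^{d-2},\qquad
\sum_yw_yZ_y[\chi]^2\le N^{d-2}.
\]
By the Chebyshev and Markov inequalities, its complement has probability
$\lesssim N^{2-d}+\theta_N\lesssim\theta_N$. Since
$(G_N\chi)_y=G_N(0)(\chi_y-\varepsilon^2)+Z_y[\chi]$, we have
$\sum_yw_y(G_N\chi)_y^2\lesssim N^{d-2}$ on $\mathcal G$.

On a finite lattice the fluxes $q_y$ do not add up exactly to zero. On
$\mathcal G$ we distribute the imbalance over the large traps by putting
\begin{equation}
m=\frac{\sum_yq_y}{\sum_y\chi_y},\qquad W=\bar u-G_N(q-m\chi),\qquad
r_{(y,j)}=r_y=W_y-C_{(y,0)} .
\end{equation}
The correction $r$ is constant within each trap. On the pools $j=0$ we have
$C+r=W$, and $\Delta_NW=q-m\chi$. Equation (\ref{trap}) thus gives the exact
identity
\begin{equation}
\partial_tC=\mathcal A(C+r)+f(C)+\sigma,\qquad
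\sigma_{(y,j)}=\delta_{j0}\,\frac{m\chi_y}{\mu_0v_y}.
\label{ansatz}
\end{equation}

To see that $r$ and $\sigma$ are small, use Eqs.~(\ref{field}), (\ref{qint})
and the bounded fourth derivatives of $u$:
\begin{equation}
\EE q_y=\varepsilon^2\int_{1/T}^\infty q\,\nu(dv)
=(\Delta_Nu)_y+O\big(\varepsilon^2(\varepsilon^2+\rho)\big).
\label{meanq}
\end{equation}
The term $\Delta_Nu$ sums to zero, and the variance of $\sum_yq_y$ is
$O(N^{d-2})$. Hence
$\EE[1_{\mathcal G}|m|^2]\lesssim\varepsilon^4+\rho^2+N^{2-d}$. On $\mathcal G$
we also have $\|\sigma\|^2\lesssim N^{d-2}|m|^2$. Next, the choice
$\gamma=1/G(0)$ means that $C_{(y,0)}=u_y-G(0)q_y$, so
\begin{equation}
r_y=\big[\bar u-u_y-(G_N\EE q)_y\big]+G_N(0)\,\EE q_y
+\big[G(0)-G_N(0)\big]q_y-Z_y[q]+m\,(G_N\chi)_y .
\label{rsplit}
\end{equation}
The first two terms are not random. By Eqs.~(\ref{green}), (\ref{meanq}) and
the identity $G_N\Delta_Nu=\bar u-u$, their squares sum to
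$O(N^d(\varepsilon^4+\rho^2))$. The mean of the weight $w_y$ supplies a further
factor $\varepsilon^2$. The third term is controlled by Eq.~(\ref{green}) and
$\EE|q_y|^2\lesssim\varepsilon^2$, the fourth by Eq.~(\ref{fluct}), and the
fifth by the bounds on $m$ and $G_N\chi$. Altogether
\begin{equation}
\EE\Big[1_{\mathcal G}\int_0^{t_0}\Big(\sum_yw_y|r_y|^2+\|\sigma\|^2\Big)dt\Big]
\lesssim N^{d-2}\delta_N .
\label{residual}
\end{equation}

For the third part, fix a medium in $\mathcal G$. Subtracting
Eq.~(\ref{ansatz}) from Eq.~(\ref{exact}), we get $c-C=X_1+X_2+X_3$ with
\begin{align}
X_1(t)&=-\int_0^te^{(t-t')\mathcal A}\mathcal Ar\,dt',\nonumber\\
X_2(t)&=e^{t\mathcal A}[c(0)-C(0)]+\int_0^te^{(t-t')\mathcal A}dM,\nonumber\\
X_3(t)&=\int_0^te^{(t-t')\mathcal A}\big[F(c)-\hat f(C)-\sigma\big]dt' .
\end{align}

The difficulty with $X_1$ is that the norm contains the weight $v_y$, which has
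infinite mean, whereas Eq.~(\ref{residual}) contains only $w_y$. We therefore
split $r=r^<+r^>$ into its parts on traps with $v_y<1$ and $v_y\ge1$, and split
$X_1$ accordingly. On an eigenvector of $\mathcal A$ with eigenvalue
$-\lambda$, the map $r\mapsto X_1$ is the convolution with
$\lambda e^{-\lambda t}$, whose integral is at most one. Young's inequality
gives $\int\|X_1^<\|^2dt\le\int\|r^<\|^2dt$. For the other part,
\[
\frac{d}{dt}\|X_1^>\|^2=-2\mathcal E(X_1^>,X_1^>)+2\mathcal E(X_1^>,r^>)
\le\tfrac12\mathcal E(r^>,r^>)\le2d\sum_y\chi_y|r_y|^2 ,
\]
in which the sizes of the large traps no longer appear. Thus
\begin{equation}
\int_0^{t_0}\|X_1\|^2dt\lesssim\int_0^{t_0}\sum_yw_y|r_y|^2dt .
\label{X1}
\end{equation}

The term $X_2$ is the molecular noise, which we estimate mode by mode as is
done for homogeneous lattices \cite{Blount}. The initial Poisson fluctuations
contribute $O(v_p/\Omega_p)=O(1/T)$ per pool to $\EE\|X_2\|^2$. So do the
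reactions: they occur at the mean rate $O(\Omega_p)$ by Eq.~(\ref{moments}),
and each changes $c$ by a vector of squared norm $O(v_p/\Omega_p^2)$. For the
jumps, let $\phi$ be a normalized eigenvector of $\mathcal A$ with eigenvalue
$-\lambda$. Jumps of species $i$ from $p$ to $p'$ occur at the rate
$Tg_{pp'}c_{p,i}$, and each changes the component of $c_i$ along $\phi$ by
$(\phi_{p'}-\phi_p)/T$. The variance of this component of $M$ therefore grows
at a rate $\lesssim\mathcal E(\phi,\phi)/T=\lambda/T$. Integration against
$e^{-2\lambda(t-t')}$ gives $O(1/T)$ per mode. There are $(J+1)N^d$ pools and
as many modes, so
\begin{equation}
\EE\|X_2(t)\|^2\lesssim N^d/T=N^{d-2}T^{\alpha-1}.
\label{X2}
\end{equation}

Finally, let $I(t)=\int_0^t\EE\|c-C\|^2dt'$, which is finite by
Eq.~(\ref{moments}). The semigroup $e^{t\mathcal A}$ is a contraction and
$\hat f$ is Lipschitz, so Eq.~(\ref{massaction}) gives
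$\EE\|X_3(t)\|^2\lesssim I(t)+N^d/T+\int_0^{t_0}\|\sigma\|^2dt'$. Together with
Eqs.~(\ref{X1}) and (\ref{X2}) this yields
\[
I(t)\lesssim\int_0^{t_0}\Big(\sum_yw_y|r_y|^2+\|\sigma\|^2\Big)dt'
+\frac{N^d}{T}+\int_0^tI(t')\,dt' .
\]
Gronwall's inequality removes the last term. Averaging over the media in
$\mathcal G$ and using Eq.~(\ref{residual}) completes the proof of
Eq.~(\ref{main}).

We can now decide whether $\alpha$, $K_\alpha$ and $f$ determine the
macroscopic kinetics. \textit{Take two media with the same $\alpha$ and
$K_\alpha$, one with single-pool traps ($J=0$) and one with any shape having
$J\ge1$. Their fields $u$ coincide for all smooth positive initial data if and
only if $f$ is affine. If $f$ is not affine, even the spatial averages of $u$
differ for some initial data.}

For affine $f$ the fields coincide by Eqs.~(\ref{free}) and (\ref{affine}).
Conversely, suppose that their spatial averages always coincide. Let $k$ be a
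positive integer and $\eta=k^{-2/\alpha}$. If $(u,C)$ solves the equations with
data $\cin(x)$ and rate law $\eta f$, then $u(kx,t/\eta)$ and
$C(kx,v/\eta,t/\eta)$ solve them with data $\cin(kx)$ and rate law $f$. This
follows by substitution, because $\nu$ is a pure power. The averages therefore
coincide for the rate laws $\eta f$ along a sequence $\eta\rightarrow0$. By
Eq.~(\ref{duhamel}), on bounded time intervals,
\begin{equation}
u=U(t)\cin+\eta u_1+O(\eta^2),\qquad
u_1(t)=\int_0^tU(t-t')f\big(S(t')\cin\big)dt' .
\end{equation}
The leading term is the same in both media, so the average of $u_1$ must be the
same as well.

Choose $\cin=c^*+\xi\cos2\pi x_1$, where $c^*$ is a constant vector with
positive entries and $\xi$ is a small vector. Then
$U(t)\cin=c^*+\beta(t)\,\xi\cos2\pi x_1$, where
$\tilde\beta(s)=s^{\alpha-1}/(s^\alpha+4\pi^2K_\alpha)$ and $|\beta|\le1$.
Equation (\ref{US}) gives $S(t)\cin=c^*+\varphi(v,t)\,\xi\cos2\pi x_1$ with
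\begin{equation}
\varphi(v,t)=\Phi_t(H/v)\one,\qquad
\Phi_t(\lambda)=e^{-\lambda t}+\int_0^t\lambda e^{-\lambda(t-t')}\beta(t')\,dt' .
\label{phi}
\end{equation}
The function $\Phi_t$ is bounded by one and is the same in both media. The
field $u_1$ is a polynomial in $\xi$. By Eq.~(\ref{laplace}), the spatial
average of its quadratic part has the Laplace transform
\begin{equation}
\tfrac14K_\alpha s^{-\alpha}f''(c^*)(\xi,\xi)\,Q(s),\qquad
Q(s)=\int_0^\infty dt\,e^{-st}\int v\,\langle h(vs),\varphi^2\rangle\,\nu(dv),
\label{Q}
\end{equation}
where $s>0$ and $\varphi^2$ is taken pool by pool.

It remains to compare $Q$ in the two media. The matrix $\Pi=vs(vs+H)^{-1}$ has
positive entries, $\mu_j\Pi_{jl}$ is symmetric, and $h(vs)=\one-\Pi\one$.
Therefore
\begin{equation}
\langle h(vs),\varphi^2\rangle=\langle\varphi,(1-\Pi)\varphi\rangle
-\frac12\sum_{j,l}\mu_j\Pi_{jl}(\varphi_j-\varphi_l)^2 .
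\label{defect}
\end{equation}
The first term is $\langle\one,\Psi(H/v)\one\rangle$ with
$\Psi(\lambda)=\Phi_t(\lambda)^2\lambda/(\lambda+s)$. By Eq.~(\ref{average})
its contribution to $Q$ is finite and is the same in both media. This is the
counterpart of the variance identity of Refs.~\cite{Dreuzy,Babey}.

The second term vanishes for $J=0$. For $J\ge1$ it makes a strictly negative
contribution to $Q$, unless for some $v$ the vector $\varphi(v,t)$ is
proportional to $\one$ at all times. Suppose that this happens. The transform
of Eq.~(\ref{phi}) is
$\tilde\varphi=\one/s+[\tilde\beta(s)-1/s]\,h(vs)$, and
$\tilde\beta(s)\ne1/s$. So $h(vs)=h_*\one$, with $h_*>0$. But any component
$j\ne0$ of the equation $(vs+H)h=H\one$ then reads $vsh_*=0$, a contradiction.
Hence $Q(s)$ is strictly smaller for $J\ge1$ than for $J=0$. The two
expressions (\ref{Q}) can agree only if $f''(c^*)(\xi,\xi)=0$. Since $c^*$ and
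the direction of $\xi$ are arbitrary, $f$ is affine, as claimed.

The two media just compared cannot be distinguished through $u$ by an inert
tracer or by any first-order reaction. Yet a reaction such as
$A+B\rightarrow C$ distinguishes them. Thus no macroscopic equation for $u$
built only from $\alpha$, $K_\alpha$ and a nonlinear rate law holds in both.
This applies in particular to the continuum limits of nonlinear CTRW schemes,
which need an assumption about mixing in addition to the waiting-time law.

Some features of the nonlinear equations are nevertheless common to all shapes.
Consider a stationary solution for $f=-\kappa c^k$ in a region fed from
outside. We discuss it only as a solution of the limit equations, since
Eq.~(\ref{main}) does not cover this setting. The equation
$H(u\one-C)=v\kappa C^k$ has a unique nonnegative solution by monotonicity.
Hence $q/u$ depends only on $z=\kappa vu^{k-1}$, and it is $O(\min(1,z))$.
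Equation (\ref{field}) then becomes
\begin{equation}
\Delta u=\mathrm{const}\cdot\kappa^\alpha u^{1+\alpha(k-1)} ,
\end{equation}
where the shape enters only the constant. The apparent order of the reaction is
$1+\alpha(k-1)$. At $\alpha=1/2$ it equals the classical value $(k+1)/2$ for
long catalyst pores \cite{Thiele}.

To conclude, the equations for $A\rightarrow B$ under subdiffusion are a
special case of the nonlinear system (\ref{trap}), (\ref{field}), which we have
derived from reacting molecules in a fixed random medium with an explicit error
bound. The pair $(\alpha,K_\alpha)$ characterizes such a medium precisely when
the rate law is affine. For all other rate laws the internal structure of the
traps survives in the macroscopic limit. Our proof assumes $d\ge3$, equal
mobilities of all species, and initial concentrations that are uniform within
each trap. We do not claim that the rate $\delta_N$ is optimal.

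\end{document}
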